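\documentclass{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[numbers]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{fact}{Fact}[section]

\newcommand{\alg}{\mathrm{ALG}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ber}[1]{\mathrm{Ber}(#1)}
\newcommand{\bin}[2]{\mathcal{B}(#1,#2)}

\title{Prophet Inequality from Samples:\\ A Short Proof that More Is Not Merrier}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the single-choice prophet inequality with pooled samples, the decision-maker receives $k$ samples from each distribution, with no indication of where each sample came from. For $k=1$ the optimal competitive ratio of $\frac12$ is attainable. Ezra proved that for all large $k$ no algorithm does better than $0.4997$. We give a short, self-contained proof of this theorem. It uses four boxes, one linear inequality, and a coupling of two binomials through the median of uniform points, and it improves the constant to $0.495$. A separate argument on the same instances shows that the ratio is bounded away from $\frac12$ for every $k\ge2$.
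\end{abstract}

\section{Introduction}

A decision-maker inspects independent random rewards one at a time and may keep only one of them. The prophet inequality \citep{KS77,KS78} says that if she knows the distributions, she can secure half of the expected maximum, and that half is best possible. \citet{AKW14} asked how much of this survives when the distributions are replaced by samples. \citet{RWW20} showed that nothing is lost: one sample per distribution gives the ratio $\frac12$, even if the samples are handed over as an unlabeled pool.

One might expect a larger pool to be at least as useful. \citet{Ezra24} discovered that it is not. With $k$ unlabeled samples per distribution and $k$ large, the ratio is at most a constant below $\frac12$. (Discarding samples does not help, since the decision-maker cannot tell which ones to discard so as to keep one per distribution.) The proof in \citep{Ezra24} combines a case analysis of the algorithm with a normal approximation of the pool. Our aim is to explain the phenomenon with neither.

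\subsection{Our Results and Techniques}

We reprove the main theorem of \citep{Ezra24} (Theorem~3.1 of the arXiv version), with a smaller constant and fewer boxes.

\paragraph{Main Result (Section~\ref{sec:main}):} \textit{With $k$ pooled samples per distribution, every online algorithm has competitive ratio at most $\frac{208}{421}+o(1)$ as $k\to\infty$, where $\frac{208}{421}<0.4941$. This holds already for four boxes.}

\medskip
In all our instances the first box holds a sure value $\xi<1$, and the next two hold $0$ or $1$. We compare a \emph{concentrated} instance, in which only one of these two boxes can hold a $1$ and does so with probability $\frac12$, to a \emph{spread} instance, in which each does so with probability $\frac14$. The pool reveals only how many ones were sampled, which is about $k/2$ in both cases.

A $\frac12$-competitive algorithm must pass the first three boxes with probability at least $\frac12$, because the fourth may hide a huge reward that is too rare to be sampled. For $\xi=\frac{13}{16}$, the reward of any stopping rule on the spread instance is at most
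\[
\tfrac1{16}+\tfrac34\cdot\Pr[\text{the rule stops early on the concentrated instance}].
\]
So an algorithm that cannot tell the instances apart earns at most $\frac7{16}=\frac{112}{256}$ on the spread instance, where the prophet earns $\frac{229}{256}$. The two counts of ones have different variances, and we make up for this by perturbing the probability $\frac12$ at random.

The ingredients of the instances (a sure first value, Bernoulli boxes, and a rare final reward) are due to \citet{Ezra24}. So are the description of an algorithm by its acceptance probabilities and the idea of imitating one pool by a mixture of others. We simplify the argument in two places.
\begin{itemize}
\item The original proof shows that the algorithm almost never takes $\xi$, and separately bounds its probability of taking a $1$ after each of three prefixes. The displayed inequality treats all of these decisions at once, so no cases or auxiliary thresholds are needed.
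\item The original proof compares the pools through an extra noise box, a local limit theorem for the binomial, and a bound on the total variation distance between Gaussians. We use an explicit coupling and the law of large numbers.
\end{itemize}

\paragraph{Hardness from Two Samples.} Section~\ref{sec:two} shows that a single constant below $\frac12$ works for all $k\ge2$. Thus $k=1$ is the only case in which $\frac12$ is attainable. This goes beyond the theorem of \citep{Ezra24}, and the proof of the main result does not use it.

\subsection{Related Work}
Besides the hardness theorem, \citet{Ezra24} shows that the best ordinal static threshold has a ratio of about $0.433$ for large $k$; we do not revisit that result. The same paper gives a new proof of the single-sample guarantee of \citet{RWW20}, and further proofs were found by \citet{CFJ26} and by \citet{EK26}. We are not aware of an earlier alternative proof of the hardness theorem. \citet{CZ24} study how many samples per distribution are needed in the random-order and free-order models. \citet{EFT24} study algorithms that do not know which distribution produced each online value.

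Our coupling rests on a classical device, that of splitting a binomial at a median of uniform points. It was used by \citet{Relles72} to generate binomial random variables; see also \citep[Chapter~X]{Devroye86}.

\section{Preliminaries}
There are $n$ boxes with independent nonnegative values $v_i\sim F_i$, and we write $F=F_1\times\dots\times F_n$. An algorithm $\alg$, possibly randomized, first receives a \emph{pool} $S$. This is the multiset formed by $k$ samples from each $F_i$, all independent of one another and of $v$. The algorithm then sees $v_1,\dots,v_n$ in order. It may stop at the current box and collect its value, and it collects $0$ if it never stops. Writing $\alg(S,v)$ for the value collected, the competitive ratio is
\[
\alpha_k(\alg):=\inf_F\frac{\E[\alg(S,v)]}{\E[\max_i v_i]},
\]
where $F$ ranges over instances with $0<\E[\max_i v_i]<\infty$. The algorithm may know $n$ and $k$.

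\paragraph{Probability definitions and tools.}
We write $\ber{p}$, $\bin{m}{p}$ and $U(a,b)$ for the Bernoulli, binomial and uniform distributions. Apart from the weak law of large numbers, we need one standard fact.

\begin{fact}\label{fact:order}
Let $T$ be the $(k+1)$-st smallest of $2k$ independent $U(0,1)$ points. Given $T$, the $k$ points below $T$ are distributed as the sorted list of $k$ independent $U(0,T)$ points.
\end{fact}
Indeed, the $2k$ sorted points have constant density on $\{0<u_1<\dots<u_{2k}<1\}$. Given $u_{k+1}=T$, the first $k$ of them therefore have constant density on $\{0<u_1<\dots<u_k<T\}$.

\section{Hardness of Approximation}\label{sec:main}

\begin{theorem}\label{thm:hard}
Every algorithm satisfies $\alpha_k(\alg)\le\frac{208}{421}+o(1)$ as $k\to\infty$, where the $o(1)$ term depends only on $k$. In particular, there is $k_0$ such that $\alpha_k(\alg)\le0.495$ for all $k\ge k_0$ and all algorithms $\alg$.
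\end{theorem}

Fix $k$, an algorithm $\alg$ with ratio $\alpha:=\alpha_k(\alg)$, and a value $\xi\in(0,1)$. Let $F^{p,q}$ be the instance
\[
v_1=\xi,\qquad v_2\sim\ber{p},\qquad v_3\sim\ber{q},\qquad v_4=0 .
\]
Its pool is determined by the number $j\in\{0,\dots,2k\}$ of ones in it. When $\alg$ is run with this pool, let
\begin{itemize}
\item $x_j$ be the probability that it selects $v_1=\xi$;
\item $y_j'$ be the probability that it selects $v_2$ on an input starting with $(\xi,1)$;
\item $y_j''$ be the probability that it selects $v_3$ on an input starting with $(\xi,0,1)$.
\end{itemize}
These probabilities are not conditioned on reaching the box in question. Hence $y_j:=(y_j'+y_j'')/2$ satisfies $x_j+y_j\le1$.

We first bound how often the algorithm can stop on a concentrated instance.

\begin{lemma}\label{lem:stop}
For every $s\in[0,1]$, if $N\sim\bin{k}{s}$ then $\E[x_N+s\,y_N]\le1-\alpha$.
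\end{lemma}
\begin{proof}
Take $F^{s,0}$, and change $v_4$ to be $M^2$ with probability $1/M$ and $0$ otherwise. The prophet earns at least $\E[v_4]=M$. With probability $(1-1/M)^k$ all samples of the last box are $0$. Given this, the pool is distributed as under $F^{s,0}$, so $\alg$ stops before the last box with probability at least $\sigma:=\E[x_N+s\,y'_N]$. The first three values are at most $1$, and $v_4$ is independent of whether it is reached. Therefore
\[
\alpha M\le1+M\left(1-(1-1/M)^k\sigma\right).
\]
Dividing by $M$ and letting $M\to\infty$ gives $\sigma\le1-\alpha$. The same argument on $F^{0,s}$ gives $\E[x_N+s\,y''_N]\le1-\alpha$, and we average the two bounds.
\end{proof}

We next match the pool of the spread instance $F^{1/4,1/4}$ with the pool of a random concentrated instance.

\begin{lemma}\label{lem:couple}
There are jointly distributed $K$, $N$ and $\theta\in[0,1]$ such that $K\sim\bin{2k}{\frac14}$, the law of $N$ given $\theta$ is $\bin{k}{\theta}$, and
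\[
\eta_k:=\Pr[K\ne N]+\E\left|\theta-\tfrac12\right|\longrightarrow0\qquad\text{as }k\to\infty.
\]
\end{lemma}
\begin{proof}
Draw $2k$ independent $U(0,1)$ points, and let $T$ be the $(k+1)$-st smallest. Let $K$ count the points in $[0,\frac14]$, and let $N$ count those among the $k$ smallest that lie in $[0,\frac14]$. Then $K\sim\bin{2k}{\frac14}$, and $K=N$ whenever $T>\frac14$. By Fact~\ref{fact:order}, the law of $N$ given $T$ is $\bin{k}{\theta}$ with $\theta:=\min\{1,\frac1{4T}\}$. By the law of large numbers, the median $T$ tends to $\frac12$ in probability. Hence $\Pr[T\le\frac14]\to0$, and the bounded variable $\theta$ tends to $\frac12$ in mean.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Run $\alg$ on $F^{p,p}$, whose pool contains $K\sim\bin{2k}{p}$ ones. The algorithm earns something only if it takes $\xi$, or takes a $1$ when $(v_2,v_3)$ is $(1,0)$ or $(0,1)$, or passes $\xi$ when $(v_2,v_3)=(1,1)$. The prophet earns $1$ unless $v_2=v_3=0$, in which case it earns $\xi$. Thus
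\begin{equation}\label{eq:spread}
\alpha\left(1-(1-\xi)(1-p)^2\right)\le\E\left[\xi x_K+2p(1-p)\,y_K+p^2(1-x_K)\right].
\end{equation}
For $p=\frac14$ and $\xi=\frac{13}{16}$ this reads
\[
\tfrac{229}{256}\,\alpha\le\tfrac1{16}+\tfrac34\,\E\left[x_K+\tfrac12y_K\right].
\]
Take $K,N,\theta$ from Lemma~\ref{lem:couple}. Then
\[
\E\left[x_K+\tfrac12y_K\right]\le\E[x_N+\theta\,y_N]+\eta_k\le1-\alpha+\eta_k,
\]
where the first inequality holds since $x_j+\frac12y_j$ and $y_j$ lie in $[0,1]$, and the second is Lemma~\ref{lem:stop} applied conditionally on $\theta$. The last two displays give $421\,\alpha\le208+192\,\eta_k$, which proves the theorem.
\end{proof}

\section{Hardness from Two Samples}\label{sec:two}

The same instances also rule out the ratio $\frac12$ for the finitely many values $2\le k<k_0$.

\begin{theorem}\label{thm:two}
There is $c<\frac12$ such that $\alpha_k(\alg)\le c$ for all $k\ge2$ and all algorithms $\alg$.
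\end{theorem}
\begin{proof}
By Theorem~\ref{thm:hard}, it suffices to show that $\sup_{\alg}\alpha_k(\alg)<\frac12$ for each fixed $k\ge2$. Suppose not. For each integer $m\ge2$, choose an algorithm with ratio at least $\beta:=\frac12-\frac1{m^2}$, and define $x_j,y_j$ for it using $\xi=1-\frac1m$. Write $X(s):=\E[x_N]$ and $Y(s):=\E[y_N]$ for $N\sim\bin{k}{s}$.

\paragraph{Passing to a limit.}
Lemma~\ref{lem:stop}, and the average of the algorithm's guarantees on $F^{s,0}$ and $F^{0,s}$, give respectively
\[
X(s)+sY(s)\le1-\beta,\qquad \xi X(s)+sY(s)\ge\beta\left(\xi+s(1-\xi)\right).
\]
Subtracting $\xi$ times the first inequality from the second and dividing by $1-\xi$ yields $sY(s)\ge\beta s-\frac2m$. Now let $m\to\infty$ along a subsequence on which all $x_j,y_j$ converge, and keep the same notation for the limits. These three inequalities and \eqref{eq:spread} give, for all $s,p\in(0,1]$ and $K\sim\bin{2k}{p}$,
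\begin{gather}
X(s)+sY(s)=\tfrac12,\qquad Y(s)\ge\tfrac12,\label{eq:rigid}\\
\E\left[x_K+2p(1-p)\,y_K+p^2(1-x_K)\right]\ge\tfrac12.\label{eq:limit}
\end{gather}

\paragraph{Expanding at zero.}
Letting $s\to0$ in \eqref{eq:rigid} gives $x_0=\frac12$ and $y_0\ge\frac12$. Since $x_0+y_0\le1$, we have $y_0=\frac12$. For $B\sim\bin{r}{t}$ with $r\ge2$, any fixed sequence $(z_j)$ satisfies
\[
\E[z_B]=z_0+r(z_1-z_0)\,t+\binom r2(z_2-2z_1+z_0)\,t^2+O(t^3)\qquad\text{as }t\to0.
\]
Put $b:=y_1-y_0$. Then $Y(s)=\frac12+kbs+O(s^2)$, so $b\ge0$ by \eqref{eq:rigid}. Comparing the coefficients of $s$ and $s^2$ in the identity in \eqref{eq:rigid}, and using $k\ge2$, we get
\[
x_1-x_0=-\frac1{2k},\qquad x_2-2x_1+x_0=-\frac{2b}{k-1}.
\]
The expansion with $r=2k$ now gives
\[
\E[x_K]=\frac12-p-\frac{2k(2k-1)b}{k-1}\,p^2+O(p^3),\qquad\E[y_K]=\frac12+2kbp+O(p^2).
\]
So the left side of \eqref{eq:limit} equals
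\[
\frac12-\left(\frac12+\frac{2kb}{k-1}\right)p^2+O(p^3).
\]
This is less than $\frac12$ for small $p>0$, a contradiction.
\end{proof}

\end{document}
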